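\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\newcommand{\h}{\mathcal H}
\newcommand{\ot}{\otimes}
\newcommand{\dia}[1]{\;\begin{tikzpicture}[baseline=-0.6ex,scale=0.42,thick]#1\end{tikzpicture}\;}

\begin{document}
\title{A short proof of Jones' no-go theorem for a periodic quantum spin chain.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dyadic rotations of the semicontinuous limit of the quantum $SO(3)$ spin chain tend weakly to zero as their denominators grow. The proof uses one projection and one skein relation, and works for every admissible loop parameter $d>2$.
\end{abstract}
\maketitle

\section{Introduction}

In an attempt to obtain conformal field theories from subfactors, Jones (\cite{Jrep},\cite{Jnogo}) assembled the state spaces of longer and longer periodic spin chains into one Hilbert space $\h$, the \emph{semicontinuous limit}. There are two ingredients:

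1) A planar algebra with an annular representation $(V_N)$, where $V_N$ is the state space of $N$ spins on a circle.

2) An isometry $R$ in the planar algebra, which turns one spin into two.

Thompson's group $T$ acts on $\h$, so each dyadic rational $r$ gives a unitary $\rho_r$ representing rotation of $\mathbb R/\mathbb Z$ by $r$. The no-go theorem of \cite{Jnogo} says that for the quantum $SO(3)$ planar algebra
$$\lim_{n\rightarrow\infty}\langle\rho_{1/2^n}\xi,\eta\rangle=0\qquad\mbox{for all }\xi,\eta\in\h,$$
so that no Hamiltonian can generate these rotations. Jones writes the inner product in terms of a transfer matrix, whose weight is found by iterating a quadratic renormalisation map on a three dimensional space. A computer calculation then shows that the iterates tend to zero when the loop parameter $d$ is $3$ or $4\cos^2(\pi/\ell)-1$ with $7\leq\ell\leq20$.\footnote{Just before the theorem in the arXiv version of \cite{Jnogo} the $-1$ is printed as $+1$. The values of $d$ given by either reading are covered here.} He expected the result for all $\ell\geq7$, and left open the limit along arbitrary dyadic $r\rightarrow0$.

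The closest later work is that of Kliesch and K\"onig \cite{KK} on tensor networks. They retain the renormalisation map but estimate it in the operator norm. This gives doubly exponential decay provided the copies of the projection $p=RR^*$ on two neighbouring bonds have no common non-zero fixed vector. As they point out, that hypothesis fails for $SO(3)$. The idea of studying $p$ on neighbouring bonds by means of operator norms is theirs.

The proof below looks only at the last layer of $R$'s. A state coming from a coarser scale is fixed by $p$ on all the odd bonds, so its translate by one site is fixed by $p$ on all the even bonds. If we test only \emph{every other} even bond, the picture falls apart into disjoint blocks of four sites, and each block contributes a fixed factor less than one. (This is the familiar source of orthogonality in infinite tensor products \cite{vN}.) There is no transfer matrix, no renormalisation map to iterate and no computer calculation. The same argument covers all $\ell\geq 7$, all $d\geq3$ and all dyadic rotations.

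\emph{Throughout, planar algebras are unshaded and positive definite, and representations carry invariant Hilbert space inner products. The appendix recalls what this means.}

\section{Rotations on the semicontinuous limit.}

We read a rectangular diagram as a morphism from its bottom strings to its top strings. Products are given by stacking, $\ot$ is juxtaposition and $1$ is an identity (on a single string when it occurs as a tensor factor).

Let $R$ be a morphism from one string to two with $R^*R=1$, and let $(V_N)$ be an annular representation. Doubling all the spins gives isometries
$$J=R^{\ot N}:V_N\rightarrow V_{2N}.$$
On each $V_N$ let $u$ be the unitary which moves every string one place around the circle. Then $u^N=1$ on $V_N$, and $Ju=u^2J$ by isotopy.

\begin{definition}
The semicontinuous limit $\h$ is the completion of the direct limit of the spaces $V_{2^n}$ under the maps $J$. We write $\h_n$ for the copy of $V_{2^n}$ in $\h$. For a dyadic rational $r$, the rotation $\rho_r$ is the unitary on $\h$ which acts on $\h_n$ as $u^{2^nr}$ whenever $2^nr$ is an integer.
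\end{definition}

These are the space and the rotations of \cite{Jnogo}. The limit there is over all binary trees, among which the full trees are cofinal, and rotation by $a/2^n$ is the element of $T$ which shifts the leaves of the full tree of depth $n$ by $a$ places.

\section{The no-go theorem.}

Let $\delta=2\cos(\pi/\ell)$ for an integer $\ell\geq7$, or let $\delta\geq2$. In the positive definite Temperley-Lieb planar algebra with loop parameter $\delta$ take the Jones-Wenzl idempotent
$$f=\dia{\draw[thin] (-.4,-.8)--(-.4,.8) (.4,-.8)--(.4,.8);}-\frac1\delta
\dia{\draw[thin] (-.5,.8) arc (180:360:.5); \draw[thin] (-.5,-.8) arc (180:0:.5);}.$$
The quantum $SO(3)$ planar algebra $\mathcal Q=(Q_n)$ is obtained by regarding a pair of strings carrying $f$ as a single string. Its loop parameter is $d=\delta^2-1>2$, and $Q_1=0$ because a cap kills $f$.

The vertex $R\in Q_3$ is $\kappa=\sqrt{\delta/(\delta^2-2)}$ times the diagram in which each of the three pairs is joined by one string to each of the other two. It is invariant under rotations and reflections, and $R^*R=1$ (see the appendix). We will use the following elements of the $C^*$-algebra $Q_4$ of morphisms from two strings to two:
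$$p=RR^*=\dia{\draw (-.7,-1)--(0,-.4)--(.7,-1) (0,-.4)--(0,.4) (-.7,1)--(0,.4)--(.7,1);},
\qquad
E=\dia{\draw (-.6,1) arc (180:360:.6); \draw (-.6,-1) arc (180:0:.6);},$$
$$H=(R^*\ot1)(1\ot R)=(1\ot R^*)(R\ot1)=\dia{\draw (-.6,-1)--(-.6,1) (.6,-1)--(.6,1) (-.6,0)--(.6,0);}.$$
Here $p$ is a projection with $pR=R$. We have $E\geq0$ since the cap is the adjoint of the cup, and $H$ is a self-adjoint contraction since $R$ is an isometry.

Now form $\h$ from this $R$ and any annular representation of $\mathcal Q$.

\begin{theorem}\label{main}
Let $c=1-\frac{d-2}{(d-1)^2}$, so that $0<c<1$. If $n\geq2$ and $a$ is odd then
\begin{equation}\label{rate}
|\langle\rho_{a/2^n}\xi,\eta\rangle|\leq c^{\,2^{n-3}}\|\xi\|\,\|\eta\|\qquad\mbox{for }\xi,\eta\in\h_{n-1}.
\end{equation}
Hence for all $\xi,\eta\in\h$,
$$\lim_{n\rightarrow\infty}\ \max_{a\ \mathrm{odd}}\ |\langle\rho_{a/2^n}\xi,\eta\rangle|=0.$$
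\end{theorem}

Taking $a=1$ gives Jones' theorem.

\begin{proof}
The limit follows from \eqref{rate}, because the $\h_n$ increase with dense union and the $\rho_r$ are unitary. To prove \eqref{rate}, write $2^n=4m$ and regard $\xi$ and $\eta$ as vectors in $V_{2m}$. The inner product to be estimated is $\langle u^aJ\xi,J\eta\rangle$, taken in $V_{4m}$.

Let $p_i$ be $p$ acting on strings $i$ and $i+1$ (mod $4m$). For $i$ odd, $p_iJ=J$. So for $i$ even, $p_iu^aJ=u^ap_{i-a}J=u^aJ$. In particular $u^aJ\xi$ is fixed by the projection
$$P=p_2\,p_6\cdots p_{4m-2}=(1\ot p\ot1)^{\ot m},$$
and therefore
$$|\langle u^aJ\xi,J\eta\rangle|=|\langle u^aJ\xi,PJ\eta\rangle|\leq\|PJ\|\,\|\xi\|\,\|\eta\|.$$
The diagram of $PJ$ has $m$ disjoint pieces (shown for $m=3$):
$$PJ=\dia{\foreach \x in {0,4.2,8.4}{\begin{scope}[xshift=\x cm]
\draw (1.5,-1.7)--(1.5,-1.1)--(1,-.5)--(1,1.5);
\draw (3.5,-1.7)--(3.5,-1.1)--(4,-.5)--(4,1.5);
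\draw (1.5,-1.1)--(2.5,0)--(3.5,-1.1);
\draw (2.5,0)--(2.5,.8);
\draw (2,1.5)--(2.5,.8)--(3,1.5);
\end{scope}}}.$$
Thus $J^*PJ=b^{\ot m}$, where
$$b=(R\ot R)^*(1\ot p\ot1)(R\ot R)\in Q_4,$$
and $\|PJ\|\leq\|b\|^{m/2}$. Since $m/2=2^{n-3}$ and $b\geq0$, all that remains is to show $b\leq c$.

Put $s=\kappa^2/\delta=1/(d-1)$. Expanding $f$ on the middle edge of $p$ gives $p=\kappa^2D-sE$, where $D$ is the Temperley-Lieb diagram in which each of the four pairs is joined by one string to each of its two neighbours. A quarter turn fixes $D$, takes $p$ to $H$ and takes $E$ to $1$. So $H=\kappa^2D-s$, and
\begin{equation}\label{skein}
p=H+s-sE\ \leq\ H+s.
\end{equation}
Multiply the equality in \eqref{skein} on the right by $R$. We have $ER=0$ because $Q_1=0$, so $HR=(1-s)R$. In other words a triangle may be shrunk to a vertex at the cost of a factor $1-s$. Doing this twice,
\begin{align*}
(R\ot R)^*(1\ot H\ot1)(R\ot R)&=
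\dia{\draw (-1.3,-1.6)--(-1.3,-1)--(-2,0)--(-1.3,1)--(-1.3,1.6);
\draw (-1.3,-1)--(-.6,0)--(-1.3,1);
\draw (1.3,-1.6)--(1.3,-1)--(2,0)--(1.3,1)--(1.3,1.6);
\draw (1.3,-1)--(.6,0)--(1.3,1);
\draw (-.6,0)--(.6,0);}\\
&=(R^*H\ot1)(1\ot HR)=(1-s)^2H.
\end{align*}
Since $R\ot R$ is an isometry and $H\leq 1$, the inequality in \eqref{skein} now gives
\[b\ \leq\ (1-s)^2H+s\ \leq\ (1-s)^2+s=c.\qedhere\]
\end{proof}

We end with some comments, none of which is needed for the proof.

(i) The denominators of non-zero dyadic rationals tending to $0$ must tend to infinity. So $\rho_r\rightarrow0$ weakly as $r\rightarrow0$ through all non-zero dyadic rationals.

(ii) The hypothesis $d>2$ served only to make $c<1$. For $\ell=6$ one has $d=2$ and $c=1$, and Jones reports in \cite{Jnogo} that the theorem fails there.

(iii) The equality in \eqref{skein} is the standard $SO(3)$ skein relation (\cite{MPS},\cite{Jscale}), a form of the contraction-deletion rule (\cite{FK}). We derived it to fix the coefficient $s$, which is misprinted in the arXiv version of \cite{Jnogo}. Aiello \cite{A} uses the same relation to find weak limits of powers of certain elements of Thompson's group $F$.

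(iv) The bound $\|b\|^{m/2}$ used nothing about $R$ except $R^*R=1$. For any such $R$, with $H=(R^*\ot1)(1\ot R)$, we have
$$b=(1\ot R^*)(HH^*\ot1)(1\ot R),$$
so $\|b\|\leq\|H\|^2$. The hypothesis of \cite{KK} amounts to $\|H\|<1$, so their criterion also follows without any iteration. In $\mathcal Q$ one has $HE=E$ and $\|H\|=1$, which is why our blocks have four sites rather than three.

\appendix
\section{Background on planar algebras.}

A planar algebra $(P_n)$ has a space $P_n$ of elements with $n$ strings attached, which can be combined by planar diagrams taken up to isotopy (\cite{Jplanar}). It is \emph{positive definite} if $P_0=\mathbb C$ and there is an antilinear involution $*$, compatible with reflection of diagrams, such that joining all the strings of $x$ to those of $y^*$ is a positive definite inner product. Rectangular diagrams then form a $C^*$-category, and the norms and inequalities above are taken in that category. The Temperley-Lieb planar algebra is spanned by non-crossing pairings, a closed loop counting for $\delta$. It is positive definite for $\delta\geq2$, and for $\delta=2\cos(\pi/\ell)$ it becomes so on dividing by the null vectors (\cite{Jindex},\cite{Jplanar}).

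An \emph{annular representation} is a sequence of Hilbert spaces $V_N$ on which labelled diagrams in an annulus act. A diagram with $M$ inner and $N$ outer boundary points maps $V_M$ to $V_N$. The action respects isotopy, gluing and the relations of the planar algebra, reflection corresponds to the adjoint, and rotation by $2\pi$ acts trivially. Rectangular diagrams act by being placed in the annulus. In particular any two adjacent strings give a $*$-representation of the $C^*$-algebra $P_4$ on $V_N$, which is automatically contractive. The operator $b^{\ot m}$ on $V_{2m}$ is a product of $m$ such images of $b$, so its norm is at most $\|b\|^m$.

To check $R^*R=1$ in $\mathcal Q$, expand $f$ on the two inner edges of $R^*R$. Apart from the factor $\kappa^2$, the four terms are $\delta f$, $-\delta^{-1}f$, $-\delta^{-1}f$ and $0$. Since $\kappa^2(\delta-2/\delta)=1$ the result is $f$, which is the identity on one string of $\mathcal Q$.

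\end{document}
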